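\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\At}{\mathbb A}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\leqsb}{\leq_{\hat B}}
\newcommand{\leqgb}{\leq_G}
\DeclareMathOperator{\BCT}{BCT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

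\title[The geometric Bruhat order via flags]
{The geometric Bruhat order on $(0,1)$-matrices via flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botta, Foster and Rim\'anyi proved that the attracting order on the torus fixed
points of a type A bow variety is the secondary Bruhat order on
$(0,1)$-matrices. We give a short proof that starts from the quiver description
of the variety and uses only linear algebra and the compactness of a sphere.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\in\N^m$ and $c\in\N^n$ with equal sums. Write $\BCT(r,c)$ for the set of
binary contingency tables with these margins: the $m\times n$ matrices of zeros
and ones whose $i$-th row adds up to $r_i$ and whose $j$-th column adds up to
$c_j$. These matrices label the torus fixed points of a smooth variety $X(r,c)$,
a Cherkis bow variety of type A \cite{NT,RS}. A generic cocharacter attaches an
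attracting set to each fixed point, and the closures of these sets generate the
\emph{geometric Bruhat order}. Stable envelopes are triangular with respect to
this order \cite{MO}. For $c=(1,\dots,1)$ the variety is the cotangent bundle of
a flag variety, and one recovers the Bruhat order of Schubert calculus.

Combinatorics offers two extensions of the classical Bruhat order to $\BCT(r,c)$,
and in general they differ \cite{BH,BD}. One compares the sums over upper left
corners. The other, called \emph{secondary}, is generated by $2\times2$
interchanges. Botta, Foster and Rim\'anyi found which one the geometry selects.

\begin{mainthm}[\cite{BFR}]
For all $r$ and $c$, the geometric and the secondary Bruhat orders on $\BCT(r,c)$
coincide.
\end{mainthm}

There are two proofs in \cite{BFR}, both preceded by a reduction to chains of
invariant curves. The first combines the classification of all compact invariant
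curves, due to Foster and Shou \cite{FS}, with the description of covering
relations by Brualdi and Deaett \cite{BD}. The second uses curves constructed by
Shou \cite{Sh}, two theorems of Botta and Rim\'anyi \cite{BR} on fixed loci of
subtori and on resolutions of branes, and the known case of flag varieties.

The proof given here needs none of these results. We view $X(r,c)$ as a variety
of flags, and a matrix $M$ as a coordinate flag. Suppose this flag lies in the
closure of the attracting set of another fixed point. Two limits, taken in one
Grassmannian chart, produce a flag in that closure which consists of graphs of
linear maps $\varphi_i$ from a ``column'' $l$ to a ``column'' $k<l$. Scaling the
$\varphi_i$ to infinity leads to a new fixed point. Its matrix differs from $M$
only in these two columns, and the partial column sums change by $\rk\varphi_i$.
The inequality $\rk\varphi_i\geq0$ then yields the required interchanges. For
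the converse we write down one curve.

Several ingredients are known, and we prove them so that the argument is
complete. The flag description in Section~\ref{sec:flags} rests on Takayama's
normal form \cite{Ta} and is essentially that of Ji \cite{Ji}; it goes back to
\cite{Ma,MV} for quiver varieties. Lemma~\ref{lem:comb} is a variant of the
two-column lemma in \cite[Sect.~6.4]{BFR}. The curves in
Proposition~\ref{prop:curve} are instances of the butterfly surgeries of
\cite{Sh,FS}, written as flags, and similar curves in slices of the affine
Grassmannian appear in \cite{Da}. The first of our two limits is the classical
broken trajectory argument of Morse theory; for related statements on bow
varieties see \cite[Lemma~4.6]{BFR} and \cite[App.~A]{SW}. The contribution of
this note is the proof of Proposition~\ref{prop:step}, which replaces the
classification of curves and the resolution of branes.

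\smallskip

We assume that $\BCT(r,c)$ is not empty. The entries of $r$ and $c$ belong to
$\N=\{0,1,2,\dots\}$ and are allowed to vanish.

\section{The combinatorial order}

For $M=(m_{ij})\in\BCT(r,c)$ and $0\leq i\leq m$ put
\[
s_{ij}(M)=m_{1j}+\dots+m_{ij}.
\]
An \emph{interchange} in rows $p<q$ and columns $k<l$ is the replacement
\[
\begin{pmatrix}m_{pk}&m_{pl}\\ m_{qk}&m_{ql}\end{pmatrix}
=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\ \longrightarrow\
\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
In the \emph{secondary Bruhat order}, $M'\leqsb M$ means that some sequence of
interchanges leads from $M$ to $M'$. An interchange raises $s_{ik}$ and lowers
$s_{il}$ by one for $p\leq i<q$, and changes no other $s_{ij}$. In particular it
decreases $\sum_{i,j}j\,s_{ij}$, so $\leqsb$ is a partial order.

Call the interchange \emph{short} if $m_{ik}=m_{il}$ for all $p<i<q$.

\begin{lemma}\label{lem:comb}
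Suppose that $M,M'\in\BCT(r,c)$ agree outside two columns $k<l$, and that
$s_{ik}(M')\geq s_{ik}(M)$ for all $i$. Then a sequence of short interchanges
leads from $M$ to $M'$. In particular, short interchanges generate $\leqsb$.
\end{lemma}

\begin{proof}
Put $\delta_i=s_{ik}(M')-s_{ik}(M)\geq0$, so that $\delta_0=\delta_m=0$. We use
induction on $\sum\delta_i$. If this sum is zero, then $M=M'$.

Call $(m_{ik},m_{il})$ the type of row $i$ of $M$. As $M$ and $M'$ have the same
row sums, $\delta$ can go up only in rows of type $(0,1)$ and down only in rows
of type $(1,0)$. Choose a row $p_0$ where $\delta$ goes up. Since $\delta_m=0$,
some later row has type $(1,0)$; let $q$ be the first one. Then $\delta_i\geq1$
for $p_0\leq i<q$. Let $p\geq p_0$ be the last row of type $(0,1)$ before $q$.
The interchange in rows $p,q$ and columns $k,l$ is short. Applied to $M$, it
lowers $\delta_i$ by one for $p\leq i<q$, so the hypothesis is preserved and
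induction applies.

The last assertion follows because the hypothesis holds whenever $M'$ is
obtained from $M$ by one interchange.
\end{proof}

\section{Bow varieties}

\subsection{The quiver description}
Brane diagrams with the same charges $r,c$ give isomorphic bow varieties: the
Hanany--Witten isomorphisms are equivariant for the torus $\At$ below, and they
preserve the matrices labeling the fixed points \cite[Sects.~3.3 and~4]{RS}. So,
as in \cite{BFR}, we may define $X(r,c)$ by the separated diagram. The
definition \cite{NT,RS} then reads as follows.

Take vector spaces
\[
0=W_0,\ W_1,\ \dots,\ W_m=W=U_0,\ U_1,\ \dots,\ U_n=0
\]
with $\dim W_i=r_1+\dots+r_i$ and $\dim U_j=c_{j+1}+\dots+c_n$. The NS5 branes
carry maps $C_i\colon W_i\to W_{i-1}$ and $D_i\colon W_{i-1}\to W_i$ for
$1\leq i\leq m$. The D5 branes carry maps $A_j\colon U_j\to U_{j-1}$, vectors
$a_j\in U_{j-1}$ and covectors $b_j\in U_j^*$ for $1\leq j\leq n$, together with
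$B_j\in\End(U_j)$ for $0\leq j\leq n$. Let $\Mt$ be the variety of such data
satisfying
\begin{gather}
B_{j-1}A_j-A_jB_j+a_jb_j=0\quad(1\leq j\leq n),\label{eq:D5}\\
C_{i+1}D_{i+1}=D_iC_i\quad(1\leq i<m),\qquad D_mC_m=-B_0,\label{eq:NS5}
\end{gather}
and, for $1\leq j\leq n$,
\begin{itemize}
\item[(S1)] no nonzero $B_j$-stable subspace lies in $\ker A_j\cap\ker b_j$;
\item[(S2)] no proper $B_{j-1}$-stable subspace of $U_{j-1}$ contains
$\im A_j$ and $a_j$.
\end{itemize}
The group $G=\prod_{i=1}^m\GL(W_i)\times\prod_{j=1}^{n-1}\GL(U_j)$ acts by change
of basis. Put $\chi(g)=\prod_{i=1}^m\det g_{W_i}$. A point $x\in\Mt$ is
\emph{semistable} if the closure of $\{(gx,\chi(g)^{-1}):g\in G\}$ in
$\Mt\times\C$ misses $\Mt\times\{0\}$. The bow variety $X(r,c)$ is the geometric
quotient of the semistable locus by $G$. An element $\tau=(\tau_1,\dots,\tau_n)$
of the torus $\At=(\Cs)^n$ acts by
$(a_j,b_j)\mapsto(\tau_j^{-1}a_j,\tau_jb_j)$ and fixes the other maps.

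\subsection{Bow varieties as varieties of flags}\label{sec:flags}
Let $E_j$ have a basis $e_{j,1},\dots,e_{j,c_j}$, and take
$U_j=E_{j+1}\oplus\dots\oplus E_n$. Thus $W=E_1\oplus\dots\oplus E_n$. Let
$\tau\in\At$ act on $E_j$ by the scalar $\tau_j$. Let $J\in\End(W)$ be the
nilpotent with $Je_{j,\alpha}=e_{j,\alpha+1}$, where $e_{j,\alpha}=0$ for
$\alpha>c_j$. Consider the representation
\[
S=\bigoplus_{j=1}^n\,(U_{j-1}\oplus U_j^*),\qquad
\tau\cdot(v_j,b_j)=(\tau_j^{-1}\,\tau v_j,\ \tau_j\,b_j\circ\tau^{-1}).
\]
All its weights have the form $\tau_k/\tau_l$, possibly with $k=l$.

For $\xi=(v_j,b_j)_j\in S$ define $a_j$ and $B_{j-1}$ by descending recursion,
starting from $B_n=0$. The vector $a_j$ is the first term of the list
$e_{j,1},\dots,e_{j,c_j},v_j$. The operator $B_{j-1}$ sends each $e_{j,\alpha}$
in this list to the next term, and
\begin{equation}\label{eq:rec}
B_{j-1}u=B_ju-b_j(u)a_j\qquad(u\in U_j).
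\end{equation}
Put $B(\xi)=B_0$. This is a polynomial function of $\xi$, and $B(0)=J$. Finally,
let
\[
Y=S\times\prod_{i=1}^{m-1}\Gr(r_{i+1}+\dots+r_m,\,W).
\]
We write its points as $(\xi,K)$ with $K=(K_i)$, and we set $K_0=W$, $K_m=0$.

\begin{proposition}\label{prop:model}
The bow variety $X(r,c)$ is $\At$-equivariantly isomorphic to the closed
subvariety
\[
X=\{(\xi,K)\in Y:\ B(\xi)K_{i-1}\subset K_i\subset K_{i-1}
\text{ for }1\leq i\leq m\}.
\]
\end{proposition}

\begin{proof}
\emph{The D5 branes.} At a point of $\Mt$ each $A_j$ is injective. Indeed,
suppose $A_ju=0$ and $b_j(u)\neq0$. By \eqref{eq:D5}, $\im A_j$ contains $a_j$
and hence is $B_{j-1}$-stable. So $A_j$ is onto by (S2), which contradicts
$A_ju=0$ because $\dim U_j\leq\dim U_{j-1}$. Thus $b_j$ vanishes on $\ker A_j$.
Now \eqref{eq:D5} shows that $\ker A_j$ is $B_j$-stable, and it is zero by (S1).

The subspaces
$T_\alpha=\im A_j+\Span(a_j,B_{j-1}a_j,\dots,B_{j-1}^{\alpha-1}a_j)$,
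$\alpha\geq0$, satisfy $B_{j-1}T_\alpha+\C a_j\subset T_{\alpha+1}$ by
\eqref{eq:D5}. By (S2) they grow strictly until they fill $U_{j-1}$, which
therefore happens at $\alpha=c_j$. Hence there is a unique change of basis in
$U_{n-1},\dots,U_0$, depending regularly on the point, after which
\[
A_j\text{ is the inclusion},\qquad
B_{j-1}^{\alpha-1}a_j=e_{j,\alpha}\quad(1\leq\alpha\leq c_j).
\]
Call such a point \emph{normalized}. For it \eqref{eq:D5} reads \eqref{eq:rec},
so its D5 data are those attached to $\xi=(B_{j-1}^{c_j}a_j,b_j)_j\in S$.
Conversely, the data attached to any $\xi\in S$ satisfy \eqref{eq:D5}, (S1) and
(S2).

\emph{Stability.} Put $Q_i=C_{i+1}\cdots C_m\colon W\to W_i$, with $Q_m=1$.
Equations \eqref{eq:NS5} imply
\begin{equation}\label{eq:Q}
D_iQ_{i-1}=-Q_iB_0\qquad(1\leq i\leq m).
\end{equation}
We claim that $x\in\Mt$ is semistable if and only if all the $Q_i$ are onto.

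Suppose they are. Let $\gamma\in\GL(W)$ be the normalizing change of basis in
$W$. A maximal minor of $Q_i\gamma^{-1}$ is a regular function on $\Mt$ that
transforms by $\det g_{W_i}$. A suitable product $F$ of such minors therefore
satisfies $F(gx)=\chi(g)F(x)\neq0$. The function $(y,z)\mapsto F(y)z$ is a
nonzero constant on $\{(gx,\chi(g)^{-1})\}$ and vanishes on $\Mt\times\{0\}$, so
$x$ is semistable.

Suppose some $Q_i$ is not onto. Let $g(t)$ act trivially on all $U_j$ and
$\im Q_i$, and by $t^{-1}$ on chosen complements of the $\im Q_i$. By
\eqref{eq:Q} the maps $C,D$ preserve the family of subspaces $\im Q_i$. So
$g(t)x$ has a limit in $\Mt$ as $t\to0$, while $\chi(g(t))^{-1}\to0$. This proves
the claim.

\emph{The NS5 branes.} At a normalized semistable point put $K_i=\ker Q_i$. The
remaining freedom is a change of basis in $W_1,\dots,W_{m-1}$. It amounts to
identifying $W_i$ with $W/K_i$, and $C_i$ with the projection. As the $Q_i$ are
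onto, \eqref{eq:Q} is equivalent to \eqref{eq:NS5}. It has a solution $D_i$
exactly when $B_0K_{i-1}\subset K_i$, and the solution is unique. Thus
$x\mapsto(\xi,K)$ induces a bijective morphism $X(r,c)\to X$. Local
trivializations of the bundles $W/K_i$ show that its inverse is a morphism.

\emph{The torus.} After acting by $\tau$ on a normalized point, we normalize it
again by applying $\tau$ to every $U_j$. Together the two operations send
$(a_j,b_j,B_j,K_i)$ to
$(\tau_j^{-1}\tau a_j,\ \tau_jb_j\tau^{-1},\ \tau B_j\tau^{-1},\ \tau K_i)$.
This is the action of $\tau$ on $Y$.
\end{proof}

\begin{example}
For $c=(1,\dots,1)$ the map $B\colon S\to\End(W)$ is an isomorphism, and $X$ is
the cotangent bundle of a partial flag variety in its Springer description.
\end{example}

\subsection{Torus-fixed points}
For $M\in\BCT(r,c)$ put
\[
K_i(M)=\Span\{e_{j,\alpha}:\alpha>s_{ij}(M)\},\qquad f_M=(0,K(M)).
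\]

\begin{lemma}\label{lem:fixed}
The map $M\mapsto f_M$ is a bijection from $\BCT(r,c)$ to $X^{\At}$.
\end{lemma}

\begin{proof}
Let $(\xi,K)\in X$ be fixed. Then $b_j=0$ and $v_j\in E_j$, so $B(\xi)$ acts on
$E_j$ by the companion matrix with last column $v_j$. Since $B(\xi)^m=0$, we get
$\xi=0$ and $B(\xi)=J$. Each $K_i$ is stable under $\At$ and $J$, so it is
spanned by the $e_{j,\alpha}$ with $\alpha>s_{ij}$, for some integers
$0\leq s_{ij}\leq c_j$. For subspaces of this form, the conditions
$JK_{i-1}\subset K_i\subset K_{i-1}$ say that $s_{ij}-s_{i-1,j}\in\{0,1\}$. The
dimension conditions, with $K_0=W$ and $K_m=0$, say that the matrix of these
differences has margins $r$ and $c$.
\end{proof}

This is the labeling used in \cite{RS,BFR}. There, the summand (``butterfly'')
of the $j$-th D5 brane contributes to $W_i$ one dimension for each of its ties
that covers $W_i$ \cite[Sect.~4.3]{RS}. The number of these ties is $s_{ij}(M)$,
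which is the dimension of the image of $E_j$ in $W/K_i(M)$.

\section{The geometric Bruhat order}

Let $\lambda(t)=(t,t^2,\dots,t^n)\in\At$ and
\[
\Att(M)=\{x\in X:\ \lim_{t\to0}\lambda(t)x=f_M\}.
\]
The \emph{geometric Bruhat order} $\leqgb$ is the transitive closure of the
relation that holds between $M'$ and $M$ when $f_{M'}\in\overline{\Att(M)}$.
Here is the precise form of the theorem, as in \cite[Thm.~4.4]{BFR}.

\begin{theorem}\label{thm:main}
For $M,M'\in\BCT(r,c)$ we have $M'\leqgb M$ if and only if $M'\leqsb M$.
\end{theorem}

We will work in the standard chart at $f_M$. Let $K_i(M)^\perp$ be the span of
the basis vectors $e_{j,\alpha}$ not in $K_i(M)$. Identifying a linear map with
its graph, we regard the vector space
\[
V_M=S\oplus\bigoplus_{i=1}^{m-1}\Hom\bigl(K_i(M),K_i(M)^\perp\bigr)
\]
as an $\At$-stable open subset of $Y$. Its origin is $f_M$. It contains no other
$f_N$, because the only coordinate subspace that is a graph over $K_i(M)$ is
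$K_i(M)$ itself. The torus acts linearly on $V_M$, and
\[
V_M=V_M^0\oplus\bigoplus_{k\neq l}V_M^{kl},
\]
where $V_M^0$ is fixed and $V_M^{kl}$ has weight $\tau_k/\tau_l$. Since
$\lambda(t)$ acts on $V_M^{kl}$ by $t^{k-l}$, we have
\begin{equation}\label{eq:att}
\Att(M)=X\cap\bigoplus_{k>l}V_M^{kl}.
\end{equation}
In particular $\Att(M)$ is $\At$-stable and locally closed, so its Zariski and
Euclidean closures agree.

\section{The proof via flags}

\subsection{From interchanges to closures}

\begin{proposition}\label{prop:curve}
If $M'$ is obtained from $M$ by a short interchange, then
$f_{M'}\in\overline{\Att(M)}$.
\end{proposition}

\begin{proof}
Let the interchange take place in rows $p<q$ and columns $k<l$. Write
$s_{ij}=s_{ij}(M)$ and $P_i=K_i(M)\cap K_i(M')$, so that
$JP_{i-1}\subset P_i\subset P_{i-1}$. For $p\leq i<q$ we have
\[
K_i(M)=P_i\oplus\C e_{k,s_{ik}+1},\qquad K_i(M')=P_i\oplus\C e_{l,s_{il}}.
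\]
For these $i$ and for $u\in\C$ put
\[
w_i=e_{k,s_{ik}+1}+u\,e_{l,s_{il}},\qquad K_i(u)=P_i\oplus\C w_i,
\]
and note that $Jw_i\in P_i$. For the other $i$ put $K_i(u)=P_i=K_i(M)=K_i(M')$.

To see that $(0,K(u))\in X$, we need $w_i\in K_{i-1}(u)$ for $p\leq i<q$, and
$Jw_{i-1}\in K_i(u)$ for $p<i\leq q$. At the two ends,
\[
w_p\in K_p(M)+K_p(M')\subset P_{p-1},\qquad Jw_{q-1}\in K_q(M)+K_q(M')=P_q.
\]
For $p<i<q$ the pair $(m_{ik},m_{il})$ is $(0,0)$ or $(1,1)$. In the first case
$w_i=w_{i-1}$, and $Jw_{i-1}=Jw_i\in P_i$. In the second case $Jw_{i-1}=w_i$, and
this vector lies in $P_{i-1}$. Both conditions hold in either case.

Finally, $\lambda(t)K(u)=K(t^{l-k}u)$. So every point $(0,K(u))$ lies in
$\Att(M)$, and these points tend to $f_{M'}$ as $u\to\infty$.
\end{proof}

\begin{example}
For the short interchange
$\left(\begin{smallmatrix}0&1\\1&1\\1&0\end{smallmatrix}\right)\to
\left(\begin{smallmatrix}1&0\\1&1\\0&1\end{smallmatrix}\right)$
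the curve is
\[
K_1(u)=\Span(e_{1,1}+ue_{2,1},\ e_{1,2},\ e_{2,2}),\qquad
K_2(u)=\Span(e_{1,2}+ue_{2,2}).
\]
\end{example}

\subsection{From closures to interchanges}

\begin{proposition}\label{prop:step}
Let $Z=\overline{\Att(N)}$, and suppose that $f_M\in Z$ with $M\neq N$. Then
there is $M^+\neq M$ with $f_{M^+}\in Z$ and $M\leqsb M^+$.
\end{proposition}

\begin{proof}
The set $Z$ is closed in $Y$ and $\At$-stable. We work in $V=V_M$, with a
Hermitian norm for which the weight spaces are orthogonal.

\emph{Step 1: a repelled point.} Choose $x_\nu\in\Att(N)\cap V$ with
$\|x_\nu\|<1$ and $x_\nu\to0$. As the real parameter $t$ decreases from $1$ to
$0$, the point $\lambda(t)x_\nu$ tends to $f_N\notin V$, so it leaves the compact
unit ball. Pick $t_\nu\in(0,1)$ with $\|\lambda(t_\nu)x_\nu\|=1$. Along a
subsequence, these points converge to some $y\in Z\cap V$ of norm one. The
operator $\lambda(t_\nu)$ does not enlarge the components of $x_\nu$ in $V^0$ or
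in $V^{kl}$ with $k>l$, and these components tend to zero. Hence
\[
0\neq y=\sum_{k<l}y^{kl},\qquad y^{kl}\in V^{kl}.
\]

\emph{Step 2: a single weight.} Fix $k<l$ with $y^{kl}\neq0$ and $l-k$ minimal.
Choose integers
\[
\mu_1>\dots>\mu_k=\dots=\mu_l>\dots>\mu_n.
\]
The element $(t^{\mu_1},\dots,t^{\mu_n})\in\At$ multiplies $y^{k'l'}$ by
$t^{\mu_{k'}-\mu_{l'}}$. For $k'<l'$ the exponent is zero if $k\leq k'<l'\leq l$,
and positive otherwise. Letting $t\to0$ and using minimality, we get
$y^{kl}\in Z$.

\emph{Step 3: counting ranks.} By \eqref{eq:att}, the $S$-component of a point
of $\Att(N)$ involves only weights $\tau_{k'}/\tau_{l'}$ with $k'>l'$. This is a
closed condition, so it holds on $Z$, and the $S$-component of $y^{kl}$ vanishes.
Thus $y^{kl}$ is a tuple of linear maps
\[
\varphi_i\colon K_i(M)\to K_i(M)^\perp,
\]
not all zero, of weight $\tau_k/\tau_l$. That is, $\varphi_i$ kills
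$K_i(M)\cap E_j$ for $j\neq l$ and takes its values in $E_k$.

The point $\lambda(t)y^{kl}\in Z$ consists of the graphs of the maps
$t^{k-l}\varphi_i$. As $t\to0$, these graphs converge to the $\At$-stable
subspaces $\ker\varphi_i\oplus\im\varphi_i$. By Lemma~\ref{lem:fixed} the limit
point is $f_{M^+}\in Z$ for some $M^+\in\BCT(r,c)$. Intersecting with each $E_j$
and comparing dimensions, we find that $M^+$ agrees with $M$ outside columns $k$
and $l$, and that
\[
s_{ik}(M)-s_{ik}(M^+)=\rk\varphi_i\geq0\qquad(0<i<m).
\]
So $M^+\neq M$, and $M\leqsb M^+$ by Lemma~\ref{lem:comb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Short interchanges generate $\leqsb$ by Lemma~\ref{lem:comb}, so
Proposition~\ref{prop:curve} shows that $M'\leqsb M$ implies $M'\leqgb M$.

Conversely, let $f_{M'}\in\overline{\Att(M)}$. Starting from $M'$, repeated use
of Proposition~\ref{prop:step} builds a strictly increasing chain for $\leqsb$
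whose fixed points stay in $\overline{\Att(M)}$. The chain can be extended as
long as it has not reached $M$, and $\BCT(r,c)$ is finite. So it reaches $M$, and
$M'\leqsb M$. Passing to the transitive closure finishes the proof. \qed

\begin{remark}
The proof uses only that $X$ is closed and $\At$-stable in $Y$, that the weights
of $S$ are ratios $\tau_k/\tau_l$, and the descriptions of the fixed points and
of the fiber over $\xi=0$. None of these facts depends on the order of the
columns. So the same proof applies to the cocharacter
$(t^{\sigma(1)},\dots,t^{\sigma(n)})$ for any permutation $\sigma$, with the
columns listed by increasing $\sigma(j)$.
\end{remark}

\begin{remark}
The curves of Proposition~\ref{prop:curve} are $\At$-invariant, so we also
recover the fact that invariant curves generate $\leqgb$
\cite[Lemma~4.6]{BFR}. The argument given there extends the orbit map of a rank
two torus to $\mathbb P^1\times\mathbb P^1$. Such an extension need not exist, as
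$(z,w)\mapsto[1:z:w]\in\mathbb P^2$ shows. Steps 1 and 2 above avoid this issue.
\end{remark}

\end{document}
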